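\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\SC}{\mathcal C}
\newcommand{\SL}{\mathcal L}
\newcommand{\Ct}{\mathcal C_{tem}^+}
\newcommand{\HR}{\mathcal H^R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{A short proof of the right marker speed theorem\\ for the KPP equation with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
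\noindent
Kliem proved that fronts of the one-dimensional KPP equation with branching noise move at a deterministic positive speed $B(\theta)$ whenever the growth rate $\theta$ exceeds the critical value $\theta_c$. We give a short proof of her results. Positivity comes from one computation: we evaluate the self-duality function on two independent solutions that differ both in growth rate and in diffusivity, and apply the inequality of arithmetic and geometric means. No information on the shape of the front is needed. The argument also gives the explicit bound $B(\theta_2)-B(\theta_1)\ge\sqrt{\theta_2}-\sqrt{\theta_1}$ for $\theta_c<\theta_1\le\theta_2$.
\end{abstract}

\noindent{\bf MSC subject classification.} Primary 60H15; Secondary 35R60.

\section{Introduction}

The subject of this article is the stochastic partial differential equation
\begin{equation}\label{spde}
  \partial_t u=\partial_{xx}u+\theta u-u^2+\sqrt u\,\dot W,\qquad t>0,\ x\in\RR,
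\end{equation}
with space-time white noise $\dot W$ and growth rate $\theta>0$. It describes a branching population with local competition and is a scaling limit of long range contact processes (Mueller and Tribe~\cite{MT1995}). Solutions take values in the Polish space $\Ct$ of continuous functions $f\ge0$ for which all the norms $\sup_x f(x)e^{-\lambda|x|}$, $\lambda>0$, are finite. We write $\PP_f$ for the law of the solution started at $f$, and $\PP_\nu=\int\PP_f\,\nu(df)$. Mueller and Tribe~\cite{MT1994} found a critical value $\theta_c>0$: solutions started in $\SC_c^+\setminus\{0\}$, the non-zero elements of $\Ct$ with compact support, die out if $\theta<\theta_c$ and survive with positive probability if $\theta>\theta_c$. Horridge and Tribe~\cite{HT2004} studied the stationary distributions by means of the self-duality
\begin{equation}\label{selfdual}
  \EE_f\big[e^{-2\ip{u_t}{g}}\big]=\EE_g\big[e^{-2\ip{u_t}{f}}\big],\qquad\text{where }\ip fg=\int f(x)g(x)\,dx .
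\end{equation}

For the nearest-neighbor contact process, Durrett~\cite{D1980} showed that the right edge has a deterministic speed, which is positive throughout the supercritical phase. The counterpart of the edge for \eqref{spde} is the \emph{right marker}
\[
  R_0(f)=\sup\{x:f(x)>0\},\qquad\sup\emptyset=-\infty .
\]
If $R_0(f)$ is finite, let $\hat f=f(\cdot+R_0(f))$. A solution is a \emph{travelling wave} if $R_0(u_t)$ is finite for all $t\ge0$ and $(\hat u_t)_{t\ge0}$ is stationary. Tribe~\cite{T1996} constructed travelling waves for $\theta>\theta_c$ and showed that each has a speed in $[0,2\sqrt\theta]$. He left open whether this speed is deterministic and, unless $\theta$ is large, whether it is positive.

The role of the contact process started from a half-line is played by the \emph{left-upper process} $(u^{*,l}_t)_{t>0}$ of Kliem~\cite{K2017}. Informally, it solves \eqref{spde} with initial value $\infty$ on $(-\infty,0)$ and $0$ on $[0,\infty)$; see Theorem~\ref{thm:known}d). In \cite{K2019}, Kliem used it to obtain travelling waves with a deterministic positive speed for every $\theta>\theta_c$. We reprove the two main results of that article (Proposition~1.1 and Theorem~1.3 of the arXiv version). The first concerns the mean position of the marker.

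\begin{proposition}\label{pro:B}
For $\theta>\theta_c$, the limit $B=B(\theta)=\lim_{t\to\infty}\EE[R_0(u^{*,l}_t)]/t$ exists, and
\[
  0<\sqrt\theta-\sqrt{\theta_c}\le B(\theta)\le2\sqrt\theta .
\]
For $\theta_c<\theta_1\le\theta_2$,
\begin{equation}\label{Bincr}
  B(\theta_2)-B(\theta_1)\ge\sqrt{\theta_2}-\sqrt{\theta_1}.
\end{equation}
\end{proposition}

In \cite{K2019} the right hand side of \eqref{Bincr} is $C(\theta_2-\theta_1)$ for $\theta_1,\theta_2\in[\underline\theta,\overline\theta]\subset(\theta_c,\infty)$, with an unspecified $C=C(\underline\theta,\overline\theta)>0$. By \eqref{Bincr} one may take $C=\frac12\overline\theta^{\,-1/2}$.

\begin{definition}\label{def:nu}
Let $\HR$ be the set of $\psi\in\Ct$ with $R_0(\psi)<\infty$ that are bounded below by a positive constant on some left half-line. If $u$ is either $u^{*,l}$ or the solution $u^{(\psi)}$ started at $\psi\in\HR$, set
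\[
  \nu_T=\frac1T\int_0^T\PP(\hat u_s\in\cdot\,)\,ds .
\]
Weak limits of $\nu_{T_n}$ along sequences $T_n\to\infty$ are denoted by $\nu^{*,l}$ and $\nu^{(\psi)}$, respectively.
\end{definition}

The markers in this definition are almost surely finite, by Lemmas~\ref{lem:limit} and~\ref{lem:ui} below. The second result is the law of large numbers.

\begin{theorem}\label{thm:main}
Let $\theta>\theta_c$ and $\psi\in\HR$. The following hold as $T\to\infty$.
\begin{enumerate}
\item[a)] $R_0(u^{*,l}_T)/T\to B$ almost surely and in $\SL^1$.
\item[b)] $R_0(u^{(\psi)}_T)/T\to B$ in probability and in $\SL^1$.
\item[c)] Limits $\nu^{*,l}$ and $\nu^{(\psi)}$ exist. If $\nu$ is any of them, then $\PP_\nu$ is the law of a travelling wave, and under $\PP_\nu$ we have $R_0(u_T)/T\to B$ almost surely and in $\SL^1$.
\end{enumerate}
\end{theorem}

In \cite{K2019}, the $\SL^1$-convergence in c) is obtained for the positive part $0\vee R_0(u_T)$.

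The only earlier proof known to us is the one in \cite{K2019}. Its main part follows Durrett's strategy: $\theta$ is raised in steps of order $1/T$, and each step is shown to have a chance of placing extra mass ahead of the front at a suitable stopping time. This requires bounds on the shape of the front that are uniform in $\theta$, and several couplings, one of them built from particle approximations. We replace all of this by Lemma~\ref{lem:key}, an application of It\^o's formula to two \emph{independent} solutions. A second shortcut concerns the waves. Although $R_0$ is discontinuous, duality shows that the law of $R_0(u_t)$ depends continuously on initial conditions in $\{R_0\le0\}$. One can therefore pass to the limit in $\nu_T$ without approximating the marker.

Several ingredients are borrowed. Differentiating a duality function along an interpolation is the usual proof of duality relations (\cite[Section~4.4]{EK}, \cite{HT2004}), and a similar interpolation underlies the comparison theorem of Cox, Fleischmann and Greven~\cite{CFG}. The way we bound the resulting derivative is the device of Modica and Mortola~\cite{MM} for the energy of an interface. The scaling of \eqref{spde} is from \cite[Lemma~2.1.2]{MT1994}. Lemma~\ref{lem:basic} consists of estimates of a known type (cf.\ \cite{I1988,T1996,K2017}), and Lemma~\ref{lem:ui} follows \cite[Lemma~3.5]{T1996}. As in \cite{D1980,K2019}, the speed of a wave is identified by matching its mean with an almost sure upper bound. Formula \eqref{dual} and the extra unit of time in Lemma~\ref{lem:psi} are also used in \cite{K2019}. No result of that article is assumed.

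\begin{notation}
A solution to \eqref{spde} is a continuous adapted $\Ct$-valued process such that for all $\phi\in\SC_c^\infty$,
\[
  \ip{u_t}{\phi}-\ip{u_0}{\phi}-\int_0^t\big(\ip{u_s}{\phi''+\theta\phi}-\ip{u_s^2}{\phi}\big)\,ds
\]
is a local martingale with quadratic variation $\int_0^t\ip{u_s}{\phi^2}\,ds$. By the usual approximation, this extends to time-dependent $\SC^{1,2}$ test functions that decay exponentially together with their derivatives. We abbreviate
\[
  R_t=R_0(u_t),\qquad R_t^*=R_t^*(\theta)=R_0(u_t^{*,l}),\qquad e_\lambda(x)=e^{\lambda x},\qquad y^+=y\vee0 .
\]
Primes denote derivatives in $x$, and $C$ denotes constants whose value may vary.
\end{notation}

These are the facts about \eqref{spde} that we take from the literature.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}
\item[a)] \textup{(\cite[Theorem~2.2]{T1996})} For each $f\in\Ct$ a solution started at $f$ exists and is unique in law. The laws $\PP_f$ depend continuously on $f$ and form a strong Markov family.
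\item[b)] \textup{(\cite[Lemmas~3.3 and 3.4]{T1996}; see the proof of \cite[Proposition~2.2]{K2017})} The laws $\PP_f(u_1\in\cdot\,)$, $f\in\Ct$, form a tight family on $\Ct$.
\item[c)] \textup{(\cite[Theorem~1]{MT1994})} If $\theta>\theta_c$ and $f\in\SC_c^+\setminus\{0\}$, then $\PP_f(u_t\not\equiv0\text{ for all }t)>0$.
\item[d)] \textup{(\cite[Remark~2.8]{K2017})} There is a $\Ct$-valued process $(u^{*,l}_t)_{t>0}$, with marginal laws $\upsilon_t$, such that $(u^{*,l}_{T+t})_{t\ge0}$ has law $\PP_{\upsilon_T}$ for each $T>0$, and
\begin{equation}\label{laplace}
  \EE\big[e^{-2\ip{u^{*,l}_t}{g}}\big]=\PP_g\big(u_t\equiv0\text{ on }(-\infty,0)\big),\qquad g\in\Ct,\ t>0 .
\end{equation}
If $R_0(f)\le0$, the solution $u$ started at $f$ can be coupled with it so that $u_t\le u^{*,l}_t$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

By uniqueness in law, the dynamics commute with shifts and reflections of space, and $0$ is absorbing.

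\medskip
\textit{Outline.} Section~\ref{sec:prelim} establishes the existence of $B$ and reduces Proposition~\ref{pro:B} to a comparison of expected markers, Proposition~\ref{pro:key}. That comparison is proved in Section~\ref{sec:key}. Section~\ref{sec:speed} contains the proof of Theorem~\ref{thm:main}. The appendix supplies the routine moment and support bounds and the construction of the waves.

\section{Preliminary results}\label{sec:prelim}

\subsection{The law of the right marker}

We use three elementary facts. The convolution $f*g$ of non-negative functions satisfies $\ip{f*g}{e_\lambda}=\ip f{e_\lambda}\ip g{e_\lambda}$. It vanishes on $[R_0(f)+R_0(g),\infty)$. Finally, $\EE[e^{\lambda X}]=\int\lambda e^{\lambda x}\,\PP(X>x)\,dx$ for $\lambda>0$ and any $[-\infty,\infty]$-valued $X$.

Taking $g=f(x-\cdot)$ in \eqref{laplace} gives
\begin{equation}\label{dual}
  \PP_f(R_t\le x)=\EE\big[e^{-2(f*u^{*,l}_t)(x)}\big],\qquad f\in\Ct,\ t>0,\ x\in\RR .
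\end{equation}
In particular $R_t$ is stochastically increasing in $f$, and
\begin{equation}\label{dom}
  \PP_f(R_t>x)\le\PP(R^*_t>x)\qquad\text{if }R_0(f)\le0 .
\end{equation}
Fix functions $\zeta_N\in\SC_c^+$ that vanish on $[0,\infty)$ and increase to $\infty$ on $(-\infty,0)$. As $N\to\infty$,
\begin{equation}\label{approx}
  1-e^{-2(\zeta_N*g)(x)}\uparrow\mathbf 1_{\{R_0(g)>x\}}\ \text{ for }g\in\Ct,
  \qquad\text{hence}\qquad\PP_{\zeta_N}(R_t>x)\uparrow\PP(R^*_t>x).
\end{equation}

\subsection{Estimates on right markers}

The next lemma is proved in Subsection~\ref{sub:basic}. Its constants depend only on $\theta$ and $\lambda$, and on $t$ where indicated.

\begin{lemma}\label{lem:basic}
For $\lambda,t>0$ and $f\in\Ct$,
\begin{align}
  \EE_f\Big[\ip{u_t}{e_\lambda}+\int_0^t\ip{u_s^2}{e_\lambda}\,ds\Big]&\le e^{(\theta+\lambda^2)t}\ip f{e_\lambda},\label{moment}\\
  \PP_f\Big(\sup_{s\le t}R_s>x\Big)&\le Ce^{Ct-\lambda x}\ip f{e_\lambda}&&\text{for }x\ge R_0(f)+1,\label{support}\\
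  \EE\big[u^{*,l}_t(x)\big]&\le C(t)\,\big(1\wedge e^{-\lambda x}\big)&&\text{for }x\in\RR.\label{mean}
\end{align}
\end{lemma}

\begin{corollary}\label{cor:exp}
For all $\lambda,t>0$, the moment $M_\lambda(t)=\EE[e^{\lambda R^*_t}]$ is finite, and $M_\lambda(t)\le Ce^{(\theta+\lambda^2)t}$ for $t\ge1$. Moreover,
\begin{equation}\label{step}
  \PP_f\Big(\sup_{1\le s\le2}R_s>x\Big)\le Ce^{-x}\qquad\text{for all $x\in\RR$ and all $f$ with }R_0(f)\le0 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{dual} and $1-e^{-z}\le z$, we have $\EE_f[e^{\lambda R_t}]\le2\lambda\ip f{e_\lambda}\,\EE\ip{u^{*,l}_t}{e_\lambda}$. The Markov property at time $t/2$ then gives $M_\lambda(t)\le2\lambda\big(\EE\ip{u^{*,l}_{t/2}}{e_\lambda}\big)^2$. This is finite by \eqref{mean} with $2\lambda$ in place of $\lambda$. The growth bound follows from \eqref{moment}, applied from time $1/2$ on.

By \eqref{support}, applied from time $1$ on, the probability in \eqref{step} is at most
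\[
  \PP_f(R_1>x-1)+Ce^{-x}\,\EE_f\ip{u_1}{e_1}\le e^{1-x}M_1(1)+Ce^{-x}\,\EE\ip{u^{*,l}_1}{e_1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\theta>\theta_c$ and $B=\inf_{t>0}\EE[R^*_t]/t$. Then $0\le B\le2\sqrt\theta$ and $\EE[R^*_t]/t\to B$. For each $c>B$ there are $\lambda,\gamma,C>0$ such that
\begin{equation}\label{ld}
  \EE\big[e^{\lambda(R^*_t-ct)}\big]\le Ce^{-\gamma t},\qquad t\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By monotone convergence,
\begin{equation}\label{deriv}
  (M_\lambda(t)-1)/\lambda\ \downarrow\ \EE[R^*_t]\in[-\infty,\infty)\qquad\text{as }\lambda\downarrow0 .
\end{equation}
Given $c>B$, choose $T$ with $\EE[R^*_T]<cT$, and then $\lambda$ with $M_\lambda(T)<1+\lambda cT\le e^{\lambda cT}$. The Markov property and \eqref{dom} give $M_\lambda(s+t)\le M_\lambda(s)M_\lambda(t)$. As $M_\lambda$ is bounded on $[1,T+1]$, \eqref{ld} follows. Jensen's inequality now yields $\limsup_t\EE[R^*_t]/t\le c$, so the limit exists and equals $B$. In the same way, Corollary~\ref{cor:exp} with $\lambda=\sqrt\theta$ yields $B\le2\sqrt\theta$.

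Let $\varphi\in\SC_c^+\setminus\{0\}$ be even and supported in $[-1,1]$, and let $2p>0$ be its survival probability. By reflection symmetry,
\begin{equation}\label{half}
  \PP_\varphi(R_t>0)\ge p\qquad\text{for all }t .
\end{equation}
Thus $\PP(R^*_t>-1)\ge p$ by \eqref{dom}. So \eqref{ld} cannot hold with $c=0$, which shows $B\ge0$.
\end{proof}

The main step is the following comparison. Section~\ref{sec:key} is devoted to its proof.

\begin{proposition}\label{pro:key}
Let $\theta_c<\theta_1<\theta_2$ and $1<a<\theta_2/\theta_1$. For all $t>0$,
\[
  \EE[R^*_t(\theta_2)]-a^{-2}\,\EE[R^*_{at}(\theta_1)]\ \ge\ \tfrac43\,t\,\sqrt{(1-a^{-3})(\theta_2-a\theta_1)} .
\]
\end{proposition}

\subsection{Proof of Proposition~\ref{pro:B}}

Lemma~\ref{lem:limit} gives the limit and the upper bound. Let $\theta_c<\theta_1<\theta_2$, put $h=1-\theta_1/\theta_2$, and define $a$ by $1/a=1-h/4$. Then
\[
  \theta_2-a\theta_1=\tfrac34ah\theta_2,\qquad a(1-a^{-3})=\tfrac h4\,(a+1+a^{-1})\ge\tfrac34h .
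\]
Dividing by $t$ in Proposition~\ref{pro:key} and letting $t\to\infty$, we get $B(\theta_2)-B(\theta_1)/a\ge h\sqrt{\theta_2}$. Since $B(\theta_1)\le2\sqrt{\theta_2}$,
\[
  B(\theta_2)-B(\theta_1)\ge h\sqrt{\theta_2}-\tfrac h4B(\theta_1)\ge\frac{\theta_2-\theta_1}{2\sqrt{\theta_2}} .
\]
Summing this bound over partitions of $[\theta_1,\theta_2]$ with mesh tending to zero gives \eqref{Bincr}. For the lower bound on $B$, use $B(\theta_1)\ge0$ and let $\theta_1\downarrow\theta_c$ in \eqref{Bincr}.\qed

\section{Proof of Proposition~\ref{pro:key}}\label{sec:key}

\subsection{Idea of proof}

Let $u$ and $\bar u$ be independent solutions to \eqref{spde} with parameters $\theta_2$ and $\theta_1$, respectively. Put $v_t(x)=a\,\bar u_{at}(a^2x)$. A change of variables in the martingale problem shows that
\begin{equation}\label{veq}
  \partial_tv=(1-\alpha)\,\partial_{xx}v+(\theta_2-\delta)v-v^2+\sqrt v\,\dot W,
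  \qquad\alpha=1-a^{-3},\quad\delta=\theta_2-a\theta_1 .
\end{equation}
So $v$ has the same competition and noise terms as $u$, but it both diffuses and grows more slowly. Set $\kappa=\frac43\sqrt{\alpha\delta}$.

To see the mechanism, suppose for a moment that both processes start with infinite density on $(-\infty,0)$. Let $Z=2u_s*v_{t-s}$ and $Y=1-e^{-Z}$. As a function of $x$, $Y$ passes from $1$ to $0$, and the area under it measures a front position. This position is $R_0(v_t)$ for $s=0$ and $R_0(u_t)$ for $s=t$. When we differentiate the mean area in $s$, the competition and noise terms cancel, as they do in the proof of \eqref{selfdual}. What remains is the mean of
\[
  \int e^{-Z}\big(\alpha Z'^2+\delta Z\big)\,dx\ \ge\ 2\sqrt{\alpha\delta}\int\sqrt Y\,|Y'|\,dx\ \ge\ \kappa .
\]
A steep front gains from the first term and a flat front from the second, so the shape does not matter. In the proof we use compactly supported initial conditions, and measure area with the weight $e_\lambda$.

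\subsection{A differential inequality}

From now on $u_0,\bar u_0\in\SC_c^+$. Fix $\lambda>0$. For $s,r\ge0$ let $Y_{s,r}=1-e^{-2u_s*v_r}$ and
\[
  F(s,r)=\lambda\,\EE\ip{Y_{s,r}}{e_\lambda},\qquad G(s,r)=\lambda\,\EE\ip{Y_{s,r}^{3/2}}{e_\lambda}.
\]

\begin{lemma}\label{lem:key}
For $0\le s\le t$,
\[
  F(s,t-s)-F(0,t)\ \ge\ \kappa\lambda\int_0^sG(\sigma,t-\sigma)\,d\sigma .
\]
\end{lemma}

\begin{proof}
\textit{Step 1: It\^o's formula.} By \eqref{support} and reflection, the supports of $u$ and $v$ almost surely stay bounded on bounded time intervals. Let $\rho$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, where $\varepsilon\le1$. Put
\[
  Z=2u_s*v_r*\rho\in\SC_c^\infty,\qquad Y=1-e^{-Z},
\]
and define $F_\rho,G_\rho$ like $F,G$, with $Y$ in place of $Y_{s,r}$. Condition on $v$ and apply It\^o's formula in $s$ to $Y(x)$, using the test function $(v_r*\rho)(x-\cdot)$. Then do the same with the roles of $u$ and $v$ exchanged. The local martingales are martingales by \eqref{moment}. Integrating over $x$, we obtain
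\begin{align*}
  \partial_sF_\rho&=\lambda\,\EE\Big\langle e^{-Z}\Big(Z''+\theta_2Z-2u_s^2*v_r*\rho-2u_s*(v_r*\rho)^2\Big),\,e_\lambda\Big\rangle,\\
  \partial_rF_\rho&=\lambda\,\EE\Big\langle e^{-Z}\Big((1-\alpha)Z''+(\theta_2-\delta)Z-2u_s*v_r^2*\rho-2(u_s*\rho)^2*v_r\Big),\,e_\lambda\Big\rangle
\end{align*}
as distributions on $(0,\infty)^2$. Fubini's theorem applies here. Indeed, $|Z''|\le2u_s*v_r*|\rho''|$ and $(f*\rho)^2\le f^2*\rho$. So by independence and \eqref{moment}, every term is integrable with respect to $\PP\otimes e^{\lambda x}dx\,ds\,dr$ over bounded sets of times.

Write $V(f)=f^2*\rho-(f*\rho)^2\ge0$. Subtracting the two identities gives
\begin{equation}\label{diff}
  (\partial_s-\partial_r)F_\rho=\lambda\,\EE\Big\langle e^{-Z}\Big(\alpha Z''+\delta Z+2u_s*V(v_r)-2V(u_s)*v_r\Big),\,e_\lambda\Big\rangle .
\end{equation}

\textit{Step 2: a pointwise bound.} We have $Y'=e^{-Z}Z'$, $Y''=e^{-Z}(Z''-Z'^2)$ and $Z\ge Y$. Hence
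\[
  e^{-Z}(\alpha Z''+\delta Z)=\alpha Y''+e^{-Z}(\alpha Z'^2+\delta Z)
  \ \ge\ \alpha Y''+2\sqrt{\alpha\delta Z}\,|Y'|\ \ge\ \alpha Y''-\kappa\,(Y^{3/2})' .
\]
Integration by parts gives $\ip{Y''}{e_\lambda}=\lambda^2\ip Y{e_\lambda}\ge0$ and $-\ip{(Y^{3/2})'}{e_\lambda}=\lambda\ip{Y^{3/2}}{e_\lambda}$. So \eqref{diff} implies
\begin{equation}\label{diff2}
  (\partial_s-\partial_r)F_\rho\ \ge\ \kappa\lambda\,G_\rho-2\lambda\,\EE\ip{V(u_s)}{e_\lambda}\;\EE\ip{v_r}{e_\lambda}.
\end{equation}

\textit{Step 3: the limit $\varepsilon\downarrow0$.} As $u_s\in\SC_c^+$, we have $\ip{V(u_s)}{e_\lambda}\to0$ almost surely. Also $\ip{V(u_s)}{e_\lambda}\le e^\lambda\ip{u_s^2}{e_\lambda}$. By \eqref{moment} and dominated convergence, the last term of \eqref{diff2} tends to $0$ locally in $L^1(ds\,dr)$. For $s,r\le T$, the random variables whose means are $F_\rho,G_\rho,F,G$ are bounded by
\[
  \exp\Big(\lambda\Big(1+\sup_{s\le T}R_0(u_s)+\sup_{r\le T}R_0(v_r)\Big)\Big),
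\]
which is integrable by independence and \eqref{support} with a larger exponent. By dominated convergence again, $F_\rho\to F$ and $G_\rho\to G$ pointwise and locally boundedly, and $F,G$ are continuous on $[0,\infty)^2$.

Thus $(\partial_s-\partial_r)F\ge\kappa\lambda G$ as distributions. Mollify this inequality in $(s,r)$ and integrate it along a segment of the line $s+r=t$. The claim then follows from the continuity of $F$ and $G$.
\end{proof}

\subsection{Increase of the expected right marker}

\begin{proof}[Proof of Proposition~\ref{pro:key}]
Let $\lambda\le1$, $u_0=\zeta_M$ and $\bar u_0=\zeta_N$, and write $S_r=a^{-2}R^*_{ar}(\theta_1)$. By \eqref{dom}, $R_0(u_s)$ and $R_0(v_r)$ are stochastically dominated by $R^*_s(\theta_2)$ and $S_r$. For $0<s<t$ set
\[
  K(s)=\EE\big[e^{R^*_s(\theta_2)}\big]\,\EE\big[e^{S_{t-s}}\big].
\]
This number does not depend on $\lambda,M,N$, and it lies in $[1,\infty)$ by Corollary~\ref{cor:exp} and Lemma~\ref{lem:limit}. Under the measure $\PP\otimes\lambda e^{\lambda x}dx$, the set $\{Y_{s,t-s}>0\}$ has mass at most $\EE[e^{\lambda(R_0(u_s)+R_0(v_{t-s}))}]\le K(s)^\lambda$. By Lemma~\ref{lem:key} and H\"older's inequality,
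\[
  F(0,t)\le F(s,t-s)\le G(s,t-s)^{2/3}K(s)^{\lambda/3}.
\]
Insert this lower bound on $G$ into Lemma~\ref{lem:key}. Since $R_0(v_0)\le0$, we get
\[
  \EE\big[e^{\lambda R^*_t(\theta_2)}\big]\ \ge\ F(t,0)\ \ge\ F(0,t)+\kappa\lambda\,F(0,t)^{3/2}\int_0^tK(s)^{-\lambda/2}\,ds .
\]
Let $M\to\infty$ and then $N\to\infty$. By \eqref{approx}, $F(0,t)$ increases first to $\EE[e^{\lambda R_0(v_t)}]$ and then to $\EE[e^{\lambda S_t}]$. Therefore
\[
  \frac{\EE[e^{\lambda R^*_t(\theta_2)}]-\EE[e^{\lambda S_t}]}{\lambda}\ \ge\ \kappa\,\EE\big[e^{\lambda S_t}\big]^{3/2}\int_0^tK(s)^{-\lambda/2}\,ds .
\]
As $\lambda\downarrow0$, the left hand side tends to $\EE[R^*_t(\theta_2)]-\EE[S_t]$ by \eqref{deriv}; both means are finite by Lemma~\ref{lem:limit}. The right hand side tends to $\kappa t$.
\end{proof}

\section{The speed of the right marker}\label{sec:speed}

Throughout this section $\theta>\theta_c$. We begin with the upper bound, which is common to all parts of Theorem~\ref{thm:main}.

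\begin{lemma}\label{lem:upper}
Let $u$ be either $u^{*,l}$ or a solution for which $R_0(u_0)$ is bounded above by a constant.
\begin{enumerate}
\item[a)] $\limsup_{t\to\infty}R_t/t\le B$ almost surely, and $\EE[(R_t/t-B)^+]\to0$.
\item[b)] If $\liminf_{t\to\infty}\EE[R_t]/t\ge B$, then $R_t/t\to B$ in $\SL^1$. In particular, $R^*_t/t\to B$ in $\SL^1$.
\item[c)] If $R_n/n\to B$ almost surely along the integers, then $R_t/t\to B$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\eta>0$ and $c=B+\eta$. By \eqref{dom}, the bound \eqref{ld} holds for $R_t$. Hence $\EE[(R_t-ct)^+]\to0$. By \eqref{step},
\[
  \PP\Big(\sup_{n+1\le t\le n+2}R_t>(c+\eta)n\Big)\le\PP(R_n>cn)+Ce^{-\eta n},
\]
which is summable by \eqref{ld}. Apply the Borel--Cantelli lemma and let $\eta\downarrow0$.

b) Use a) and $|y|=2y^+-y$.

c) Let $\sigma_n$ be the first time after $n$ at which $u$ lies in the closed set $\{f:R_0(f)\le(B-2\eta)n\}$. The strong Markov property and \eqref{step} give
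\[
  \PP\big(\sigma_n\le n+1,\ R_{n+2}>(B-\eta)n\big)\le Ce^{-\eta n}.
\]
By assumption, $R_{n+2}>(B-\eta)n$ for all large $n$. So almost surely $\sigma_n>n+1$ for all large $n$, and $\liminf_tR_t/t\ge B-2\eta$.
\end{proof}

Next we treat $\psi\in\HR$. Choose $b\ge0$ with $\PP(R^*_1\le b)\ge1/2$. The next two lemmas are unaffected by shifts of $\psi$, so in their proofs we assume that $\psi\ge\epsilon>0$ on $(-\infty,b]$.

\begin{lemma}\label{lem:ui}
For $\psi\in\HR$, the variables $(-R_t/t)^+$, $t\ge1$, are uniformly integrable under $\PP_\psi$.
\end{lemma}

\begin{proof}
Take $\varphi\le\epsilon$ and $p$ as in \eqref{half}. For $n\in\NN$ and $r\ge2$, let $u^1,\dots,u^n$ be independent solutions with $u^i_0=\varphi(\cdot+2ir)$. Then $f=\sum_iu^i_0\le\psi$. Let $\sigma$ be the infimum of the times at which some $u^i$ is non-zero outside $[-2ir-r,-2ir+r]$. By \eqref{support} and reflection, $\PP(\sigma<t)\le C_0ne^{C_0t-r}$ for a constant $C_0\ge1$.

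Up to time $\sigma$ we have $u^iu^j\equiv0$ for $i\ne j$, so $\sum_iu^i$ satisfies the martingale problem for \eqref{spde}. Continued from time $\sigma$ by a solution, it has law $\PP_f$. Thus \eqref{half} gives
\[
  \PP_\psi(R_t\le-2nr)\le\PP_f(R_t\le-2nr)\le(1-p)^n+C_0ne^{C_0t-r}.
\]
With $r=(C_0+n)t$ we obtain $\PP_\psi\big(R_t/t\le-2n(C_0+n)\big)\le(1-p)^n+C_0ne^{-n}$ for all $t\ge1$ and $n\in\NN$. This implies the claim.
\end{proof}

\begin{lemma}\label{lem:psi}
For $\psi\in\HR$, $R_t/t\to B$ in $\SL^1$ under $\PP_\psi$.
\end{lemma}

\begin{proof}
The function $g(y)=\EE[u^{*,l}_1(y)\mid R^*_1\le b]$ is bounded by \eqref{mean} and vanishes for $y\ge b$. Hence $g\le k\psi$ for some $k\ge1$. Let $\tilde u$ be a copy of $u^{*,l}_1$ that is independent of $u^{*,l}_t$. The Markov property at time $1$, formula \eqref{dual} and two applications of Jensen's inequality give
\[
  \PP(R^*_{t+1}\le x)=\EE\big[e^{-2(\tilde u*u^{*,l}_t)(x)}\big]
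  \ge\tfrac12\,\EE\big[e^{-2(g*u^{*,l}_t)(x)}\big]
  \ge\tfrac12\,\EE\big[e^{-2k(\psi*u^{*,l}_t)(x)}\big]
  \ge\tfrac12\,\PP_\psi(R_t\le x)^k .
\]
For $x=ct$ with $c<B$, the left hand side tends to $0$ by Lemma~\ref{lem:upper}b). So $(B-R_t/t)^+\to0$ in probability, and in $\SL^1$ by Lemma~\ref{lem:ui}. Lemma~\ref{lem:upper}a) covers $(R_t/t-B)^+$.
\end{proof}

We turn to the waves. Let $u$ be $u^{*,l}$ or $u^{(\psi)}$, and put $m(s)=\EE[R_0(u_s)]$. We have shown that $\EE|R_0(u_s)|\le Cs$ for $s\ge1$ and that $m(s)/s\to B$. To stay away from time $0$ we use
\[
  \bar\nu_T=\frac1T\int_1^{T+1}\PP(\hat u_s\in\cdot\,)\,ds,
\]
which differs from $\nu_T$ by at most $1/T$ on every set. For $t>0$, the Markov property gives
\begin{equation}\label{telescope}
  \EE_{\bar\nu_T}[R_t]=\frac1T\int_1^{T+1}\big(m(s+t)-m(s)\big)\,ds
  =\frac1T\int_1^{t+1}\big(m(T+s)-m(s)\big)\,ds\ \xrightarrow[T\to\infty]{}\ Bt .
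\end{equation}

\begin{lemma}\label{lem:wavemean}
Suppose that $T_n\to\infty$ and $\nu_{T_n}\Rightarrow\nu$. Then $\nu(R_0\le0)=1$. For each $t>0$, $R_t$ is integrable under $\PP_\nu$ with $\EE_\nu[R_t]\ge Bt$, and the law of $R_t$ under $\PP_{\bar\nu_{T_n}}$ converges weakly to its law under $\PP_\nu$.
\end{lemma}

\begin{proof}
The closed set $\{R_0\le0\}$ carries all $\bar\nu_T$, and therefore $\nu$. For $f$ in this set, $(f*u^{*,l}_t)(x)$ is the integral of $f(x-y)u^{*,l}_t(y)$ over the bounded interval $x\le y\le R^*_t$. By \eqref{dual} and bounded convergence, $f\mapsto\PP_f(R_t\le x)$ is thus continuous on $\{R_0\le0\}$. It follows that
\[
  \PP_{\bar\nu_{T_n}}(R_t\le x)\to\PP_\nu(R_t\le x)\qquad\text{for all }x\in\RR .
\]
Now write $\EE[R_t]=\int_0^\infty\PP(R_t>x)\,dx-\int_{-\infty}^0\PP(R_t\le x)\,dx$. The first integral converges to a finite limit by \eqref{dom} and dominated convergence, and Fatou's lemma applies to the second. Together with \eqref{telescope}, this gives $Bt\le\EE_\nu[R_t]<\infty$.
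\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Part b) is Lemma~\ref{lem:psi}.

For c), Proposition~\ref{pro:wave} of the appendix shows that limits $\nu$ exist, that they are travelling waves with $\nu(R_0=0)=1$, and that $(R_{n+1}-R_n)_{n\ge0}$ is stationary under $\PP_\nu$. By Birkhoff's ergodic theorem and Lemma~\ref{lem:wavemean}, $R_n/n$ converges almost surely to a limit $A$ with $\EE_\nu[A]=\EE_\nu[R_1]\ge B$. By Lemma~\ref{lem:upper}a), $A\le B$. Hence $A=B$ almost surely. Parts c) and b) of Lemma~\ref{lem:upper} now give $R_t/t\to B$ almost surely and in $\SL^1$.

For a), Lemma~\ref{lem:upper} provides the $\SL^1$-convergence and the almost sure upper bound. By c), there is an $f$ with $R_0(f)=0$ and $\PP_f(R_t/t\to B)=1$. The coupling of Theorem~\ref{thm:known}d) then yields $\liminf_tR^*_t/t\ge B$ almost surely.\qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:basic}}\label{sub:basic}

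\textit{The first moment.} Let $0\le\phi\in\SC_c^\infty$ and $\phi_s=e^{(t-s)(\partial_{xx}+\theta)}\phi$. Then $\ip{u_s}{\phi_s}+\int_0^s\ip{u_r^2}{\phi_r}\,dr$, $s\le t$, is a non-negative local martingale. Take expectations and let $\phi\uparrow e_\lambda$, so that $\phi_s\uparrow e^{(\theta+\lambda^2)(t-s)}e_\lambda$. This proves \eqref{moment}.

\smallskip
\textit{A supersolution.} Put $y=(e^{-\lambda x}-1)^+$ and $q(x)=y^3/(72\lambda^2)$. The function $q$ is convex and $\SC^2$, it vanishes on $[0,\infty)$, and
\[
  2q'^2=\tfrac14\,q\,y(1+y)^2\le q\,(1+y^3)=q\,(1+72\lambda^2q).
\]
Let $\gamma=\theta+72\lambda^2$. For $\eta>0$ and $\beta\in\{0,1\}$, set $Q=\eta+\beta s+q(x)$ and $w_s(x)=2e^{\gamma s}/Q$. Then $w''\le2wq'^2/Q^2\le w/Q+72\lambda^2w$ and $w^2\ge2w/Q$, so
\[
  w''+\theta w-w^2\le\gamma w-w/Q\le\partial_sw .
\]
On bounded time intervals, $w$ and its derivatives are $O(1\wedge e_\lambda)$. If $R_0(f)<\infty$, then \eqref{moment} and a cutoff in space show that $w$ may be used as a test function under $\PP_f$. By It\^o's formula, the process $X_s=1-e^{-2\ip{u_s}{w_{t-s}}}$, $s\le t$, has drift
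\[
  2(1-X_s)\Big(\big\langle u_s,(w''+\theta w-w^2-\partial_sw)_{t-s}\big\rangle-\ip{u_s^2}{w_{t-s}}\Big)\le0 .
\]
So $X$ is a continuous supermartingale with values in $[0,1]$, and $X_0\le4e^{\gamma t}\ip f{(\beta t+q)^{-1}}$. As $\eta\downarrow0$, $X_s$ increases to $1$ on the event $\{R_s>0\}$.

\smallskip
\textit{The support.} By a shift, it suffices to prove \eqref{support} for $x=0$ and $R_0(f)\le-1$. Take $\beta=0$. The maximal inequality gives $\PP_f(\sup_{s\le t}X_s>1/2)\le2X_0$. Letting $\eta\downarrow0$, we get
\[
  \PP_f\Big(\sup_{s\le t}R_s>0\Big)\le8e^{\gamma t}\ip f{1/q}.
\]
Since $1/q\le Ce_\lambda$ on $(-\infty,-1]$, this proves \eqref{support}.

\smallskip
\textit{The mean of $u^{*,l}$.} Take $\beta=1$ and $f\in\SC_c^+$. By \eqref{dual} and $\EE_f[X_t]\le X_0$,
\[
  \EE\big[1-e^{-2(f*u^{*,l}_t)(0)}\big]=\PP_f(R_t>0)\le4e^{\gamma t}\ip f{(t+q)^{-1}}.
\]
Divide by $2\ip f1$, and let the mass of $f$ tend to $0$ while its support shrinks to the point $-x$. Fatou's lemma gives $\EE[u^{*,l}_t(x)]\le2e^{\gamma t}/(t+q(-x))$, which implies \eqref{mean}.\qed

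\subsection{Construction of the travelling waves}

The following is the Krylov--Bogoliubov argument. The continuity that it requires comes from Lemma~\ref{lem:wavemean}.

\begin{proposition}\label{pro:wave}
Let $\theta>\theta_c$ and let $\nu_T$ be as in Definition~\ref{def:nu}. The family $\{\nu_T:T\ge1\}$ is tight. If $T_n\to\infty$ and $\nu_{T_n}\Rightarrow\nu$, then $\nu(R_0=0)=1$, and $\PP_\nu$ is the law of a travelling wave whose marker has stationary increments.
\end{proposition}

\begin{proof}
We use two observations. The map $(g,r)\mapsto g(\cdot+r)$ is continuous on $\Ct\times\RR$. By the Markov property, the law of $\hat u_t$ under $\PP_{\bar\nu_T}$ differs from $\nu_T$ by at most $(t+1)/T$ on every set.

\textit{Tightness.} By \eqref{telescope} and \eqref{dom}, $\EE_{\bar\nu_T}|R_1|$ is bounded in $T\ge1$. With Theorem~\ref{thm:known}b), the laws of $(u_1,R_1)$ under $\PP_{\bar\nu_T}$ are tight, and hence so are those of $\hat u_1$. The latter are within $2/T$ of $\nu_T$. Since also $\nu_T\le T_0\,\nu_{T_0}$ for $1\le T\le T_0$, the family $\{\nu_T:T\ge1\}$ is tight.

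\textit{Stationarity.} Fix $t>0$. Under $\PP_{\bar\nu_{T_n}}$, each of $u_t$ and $R_t$ converges in law to its counterpart under $\PP_\nu$, by Theorem~\ref{thm:known}a) and Lemma~\ref{lem:wavemean}. Let $(g,r)$ be a subsequential limit in law of the pair $(u_t,R_t)$. The set $\{(g,r):R_0(g)\le r\}$ is closed, so $R_0(g)\le r$ almost surely. As $R_0(g)$ and $r$ have the same law, they are equal. Thus the pair converges in law to its counterpart under $\PP_\nu$, and so does $\hat u_t$. This shows that $\PP_\nu(\hat u_t\in\cdot\,)=\nu$, and in particular $\nu(R_0=0)=1$.

By the Markov property, $(u_{t+s}(\cdot+R_t))_{s\ge0}$ again has law $\PP_\nu$. Hence $\hat u$ and the increments of the marker are stationary. Finally, the marker is almost surely finite at all times simultaneously: it is less than $\infty$ by \eqref{support}, and greater than $-\infty$ because this holds at integer times and $0$ is absorbing.
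\end{proof}

\end{document}
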